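\documentclass[12pt,a4paper]{article}
\usepackage[text={16.5cm,23cm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\slz}{\mathrm{SL}(2,\Zb)}
\newcommand{\spz}{\mathrm{Sp}(2n,\Zb)}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\fs}{f_{\#}}

\begin{document}
\begin{center}
{\Large\bfseries\boldmath U$(n,n)$ action on quantum field theories\\[1ex] with U(1) subsystem symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study gauging and stacking operations for U(1)$^n$ subsystem symmetries specified by a self-conjugate Laurent polynomial $f$, on the product of a finite lattice and a surface of any genus. We show that the unitary group U$(n,n)$ over the Laurent polynomial ring acts on partition functions by local operations. The action is exact: it has no anomalous phase and needs no spin structure. When $f$ is odd under reflection, the continuum limit of this group is $\spz$ if the center of $f$ is a lattice point, and the theta subgroup otherwise. The five-dimensional symmetry based on $\del_1\del_2\del_3$, for which an $\slz$ action was proposed in \cite{Y}, is of the second type. For this symmetry we prove that every local Chern-Simons term has even level, even without translation invariance. The level one T operation therefore has no local definition. We also discuss the action on the $\phi$ theory.
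\end{abstract}

\section{Introduction and summary}

The charges of a subsystem symmetry are conserved separately on each member of a family of rigid subspaces. Such symmetries underlie fracton phases \cite{NH,PCY}. Their continuum field theories involve discontinuous fields and remain sensitive to the lattice cutoff \cite{SS,GLSS,Villain}.

For an ordinary U(1) symmetry in three dimensions, gauging (S) and adding a level one Chern-Simons term (T) generate $\slz$ \cite{BD,W}. The T operation needs a spin structure, and $(ST)^3$ equals the identity only up to a gravitational phase. The extension to U(1)$^2$ has recently been studied in \cite{AKLS}.

Yamaguchi \cite{Y} proposed an analog for the five-dimensional subsystem symmetry based on the derivative $\del_{\#}=\del_1\del_2\del_3$. His T operation adds the exotic Chern-Simons term of \cite{Y2,BDGLS} at level one. He argued for the $\slz$ relations on $T^5$, and left open whether $(ST)^3$ is a non-trivial phase in other geometries. Related operations have since been studied for $\Zb_2$ subsystem symmetry in three dimensions \cite{CJ} and for non-compact bulk gauge fields \cite{BM}. Lattice response theories for finite subsystem symmetries are developed in \cite{FO}.

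In this paper we define the operations exactly, including all topological sectors. As in \cite{Y}, the exotic directions are replaced by a finite lattice and the other two directions are continuous. We allow these two directions to form any closed oriented surface. We also replace $\del_{\#}$ by any difference operator $f$ that is even or odd under reflection about its center. Our results are the following.
\begin{enumerate}
\item The group U$(n,n;R)$, where $R$ is the ring of integer Laurent polynomials in the lattice translations, acts on theories with U(1)$^n$ subsystem symmetry (Theorem~\ref{thm:action}). Every element is given by an explicit local path integral, and the group law holds without any phase. In the setting of \cite{Y}, this group contains infinitely many independent commuting T operations.
\item For odd $f$, the continuum limit of this group is $\spz$ if the center of $f$ is a lattice point, and the theta subgroup $\Gamma_\theta$ otherwise (Theorem~\ref{thm:limit}). In the first case we obtain an $\slz$ action with $(ST)^3=1$ in every genus.
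\item For $\del_1\del_2\del_3$, every local Chern-Simons term has even level (Theorem~\ref{thm:even}). Neither breaking translation invariance nor using a spin structure changes this.
\end{enumerate}
The third result sharpens the integer quantization of the level used in \cite{Y,Y2,BDGLS}, and it corrects the proposal of \cite{Y}. The S operation and the triviality of the level one BF theory survive, but T must be replaced by $T^2$. In the continuum limit, $\slz$ is replaced by its index three subgroup $\langle S,T^2\rangle$.

Several of our tools are standard. The polynomial notation is that of \cite{Haah}, and polynomial level matrices appear in infinite-component Chern-Simons theory \cite{Ma,CLM}. Exact lattice versions of gauging for subsystem symmetries are given in \cite{Villain}. The Pontryagin duality of gauge fields is explained in \cite{FMS}. The proof of Theorem~\ref{thm:action} uses Weil's construction of theta functions \cite{Weil}, also known as the Zak transform \cite{Zak}. The new input is that subsystem gauge fields have a self-dual subgroup which is preserved by all the operations.

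Even levels and the theta subgroup also occur in ordinary lattice gauge theory \cite{JS,AKT}. There they reflect the statistics of the monopole, and odd levels are recovered by including fermions \cite{JS}. The obstruction found here is instead of the doubling type \cite{NN,BDS}. Other constraints imposed by intersecting families of planar symmetries were found for finite groups in \cite{DSW}.

We treat only product spacetimes, and Theorem~\ref{thm:even} concerns Chern-Simons actions rather than arbitrary interacting Hamiltonians. It would be interesting to remove these two restrictions.

Sec.~\ref{sec:BF} defines the BF and Chern-Simons terms. Sec.~\ref{sec:ST} constructs the group action and finds its continuum limit. Sec.~\ref{sec:level} proves the quantization of the level, and Sec.~\ref{sec:phi} applies the operations to the $\phi$ theory. The mode expansion is given in Appendix~\ref{app}.

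\section{Exotic BF theory and exotic Chern-Simons theory}\label{sec:BF}

\subsection{Subsystem symmetry}

The Euclidean spacetime is $\Omega\times\Sigma$. Here $\Omega$ is any finite quotient of the lattice $\Zb^r$, so that twisted tori are included, and $\Sigma$ is a closed connected oriented Riemannian surface. We set the lattice spacing to one.

Let $z_i$ be the translation $(z_i\varphi)(y)=\varphi(y+\hat\imath)$, and let
\begin{align}
R=\Zb[z_1^{\pm1},\dots,z_r^{\pm1}],\qquad V=(\Zb^{\Omega})^n .
\end{align}
A bar denotes $z_i\to z_i^{-1}$. An $n\times n$ matrix $M$ over $R$ acts on $V$ as an integer matrix. Its transpose is $M^\dagger:=\bar M^{\mathsf T}$. Sums over sites and over the $n$ components are implicit in all bilinear expressions.

A non-zero $f\in R$ specifies a U(1)$^n$ symmetry, whose parameter $\lambda$ is constant on $\Sigma$ and satisfies $f\lambda=0$. We assume that $f$ is self-conjugate:
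\begin{align}
f=-u\bar f,\qquad u=\pm z^m,\qquad m\in\Zb^r. \label{selfconj}
\end{align}
The coefficients of $f$ are then odd ($u=z^m$) or even ($u=-z^m$) under the reflection about the point $m/2$, which we call the center of $f$. In both cases $\ker f=\ker f^\dagger$. The symmetry of \cite{Y}, with the cutoff used there, is
\begin{align}
\fs=(z_1-1)(z_2-1)(z_3-1),\qquad u=z_1z_2z_3. \label{fsharp}
\end{align}

A gauge field $A=(a,\chi)$ consists of a U(1) connection $a$ on $\Sigma$ and an angle $\chi\sim\chi+2\pi$ for each site and component. They correspond to $(A_4,A_5)$ and $A_{\#}$ in \cite{Y}. The gauge transformation is
\begin{align}
a\to a+d\lambda,\qquad \chi\to\chi+f\lambda,\qquad \lambda\sim\lambda+2\pi .
\end{align}
Both $\chi$ and $\lambda$ may wind around the cycles of $\Sigma$. There are no monopoles, so the Bianchi identity restricts the flux:
\begin{align}
\nu:=\frac1{2\pi}\int_\Sigma da\in V,\qquad f\nu=0 .
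\end{align}
For $\fs$, the flux is a sum of integer functions of two coordinates. The fluxes and the windings of $\chi$ give the topological sectors considered in \cite{Y}.

We fix a connection $a_*$ with unit flux and constant curvature, and write $a=\nu a_*+\alpha$ with a globally defined one-form $\alpha$. The field strengths are $da$ and $d\chi-f\alpha$. Since $f\nu=f^\dagger\nu=0$, none of the actions below depends on the choice of $a_*$.

To make the path integrals finite dimensional, we keep the eigenmodes of the Laplacian on $\Sigma$ below an arbitrary cutoff. All topological sectors are kept. The gauge equivalence classes then form an abelian Lie group $X$, on which matrices over $R$ act. Every identity below holds for every value of this cutoff.

\subsection{Chern-Simons term and BF term}

We write $\beta(\chi,a)\in\Rb/2\pi\Zb$ for the usual two-dimensional BF action $\frac1{2\pi}\int_\Sigma\chi\,da$. It is additive in each argument and invariant under gauge transformations of $a$. For a globally defined one-form it is
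\begin{align}
\beta(\chi,\alpha)=-\frac1{2\pi}\int_\Sigma d\chi\wedge\alpha . \label{beta}
\end{align}
An explicit formula in all sectors is given in \eqref{betamodes}.

Define $M^*:=uM^\dagger$, so that $M^{**}=M$. We call a matrix $K$ over $R$ a \emph{level} if $K^*=K$. For a level, \eqref{selfconj} gives
\begin{align}
F:=K^\dagger f,\qquad F^\dagger=\bar fK=-\bar u f K=-F .
\end{align}
Thus $F$ is an antisymmetric integer matrix on $V$, and $\int\alpha\wedge F\alpha'$ is symmetric in $\alpha$ and $\alpha'$. The Chern-Simons term of level $K$ is
\begin{align}
q_K(A):=\beta(\chi,Ka)-\frac1{4\pi}\int_\Sigma\alpha\wedge F\alpha\quad \bmod 2\pi. \label{CS}
\end{align}

Let us check its gauge invariance. Since $f^\dagger\nu=0$, we have $f^\dagger Ka=-F\alpha$. By \eqref{beta}, the first term of \eqref{CS} changes by
\begin{align}
\beta(f\lambda,Ka)=\beta(\lambda,-F\alpha)=\frac1{2\pi}\int\alpha\wedge F\,d\lambda .
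\end{align}
This cancels the part of the change of the second term that is linear in $\lambda$. What remains is
\begin{align}
-\frac1{4\pi}\int d\lambda\wedge F\,d\lambda=-\frac1{2\pi}\sum_{I<J}F_{IJ}\int d\lambda_I\wedge d\lambda_J\in2\pi\Zb ,
\end{align}
where $I,J$ label the sites and components. Hence $e^{iq_K}$ is a well-defined function on $X$, and no spin structure is needed.

For a pair $v=(A,B)$ of gauge fields, we introduce the $2n\times2n$ matrices
\begin{align}
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad E^*=\begin{pmatrix}0&0\\u&0\end{pmatrix}.
\end{align}
The BF term is the Chern-Simons term of level $E+E^*$, and is therefore gauge invariant:
\begin{align}
\pair AB:=q_{E+E^*}(A,B)=\beta(\chi_A,a_B)+\beta(\bar u\chi_B,a_A)-\frac1{2\pi}\int\alpha_B\wedge f\alpha_A . \label{BF}
\end{align}
Here we used $\int u\alpha_A\wedge f\alpha_B=\int\alpha_B\wedge f\alpha_A$, which follows from \eqref{selfconj}. For $\fs$ and smooth fields, \eqref{BF} becomes $\frac1{2\pi}\int d^5x\,\epsilon^{abc}A_a\del_bB_c$ with $a,b,c=\#,4,5$.

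The BF term is additive in each argument. Substitution into \eqref{CS} and \eqref{BF} gives
\begin{gather}
\pair{MA}{B}=\pair{A}{M^\dagger B},\qquad \pair BA=\pair A{uB}, \label{P1}\\
q_K(A+A')=q_K(A)+q_K(A')+\pair A{KA'}, \label{P2}\\
q_{K+K'}=q_K+q_{K'},\qquad q_K(MA)=q_{M^\dagger KM}(A). \label{P3}
\end{gather}
These relations hold for any number of components.

\subsection{Delta functional for the gauge field}

The following subgroup plays the central role in this paper:
\begin{align}
\Xi:=\{A\in X\mid a\text{ is a pure gauge on }\Sigma\}.
\end{align}
Its elements are represented by $(0,\chi)$, and it is preserved by every matrix over $R$. From \eqref{CS} and \eqref{BF},
\begin{align}
q_K(\xi)=0,\qquad \pair\xi\eta=0\qquad(\xi,\eta\in\Xi). \label{iso}
\end{align}
We show in Appendix~\ref{app} that $\pair\xi B=\beta(\chi_\xi,a_B)$ identifies $X/\Xi$ with the Pontryagin dual of $\Xi$.

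We choose a Haar measure on $\Xi$ and the dual measure on $X/\Xi$, and set $\int_X=\int_{X/\Xi}\int_\Xi$. The measure on $X$ is independent of the choice. With this measure,
\begin{align}
\int_XDB\,e^{i\pair AB}=\delta[A]. \label{delta}
\end{align}
Indeed, the integral of $B$ along $\Xi$ gives the delta function of $A$ on $X/\Xi$. For $A\in\Xi$, the remaining integral gives the delta function on $\Xi$. This establishes the triviality of the level one BF theory, argued in \cite{Y} for $\fs$ on $T^5$, for all $f$, $\Omega$ and $\Sigma$.

\section{S and T operations}\label{sec:ST}

\subsection{The group}

Let $Z[A]$ be the partition function of a theory with U(1)$^n$ subsystem symmetry. Gauging and stacking are defined by
\begin{align}
(SZ)[B]=\int_XDA\,Z[A]\,e^{i\pair AB},\qquad (T_KZ)[A]=e^{iq_K(A)}Z[A].
\end{align}
We claim that they belong to an action of the group
\begin{align}
G=\mathrm U(n,n;R):=\{g\in \mathrm{GL}(2n,R)\mid g^\dagger Jg=J\},\qquad J:=E-E^*=\begin{pmatrix}0&1\\-u&0\end{pmatrix}.
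\end{align}
For $g\in \mathrm{GL}(2n,R)$ we put
\begin{align}
K_g:=g^\dagger Eg-E .
\end{align}
Since $K_g-K_g^*=g^\dagger Jg-J$, the matrix $K_g$ is a level exactly when $g\in G$. In particular, $G$ contains
\begin{align}
s=\begin{pmatrix}0&-\bar u\\1&0\end{pmatrix},\quad K_s=-(E+E^*);\qquad\quad
t_K=\begin{pmatrix}1&0\\K&1\end{pmatrix},\quad K_{t_K}=\begin{pmatrix}K&0\\0&0\end{pmatrix},
\end{align}
for every level $K$.

\begin{theorem}\label{thm:action}
Let $f$ satisfy \eqref{selfconj}. For $g\in G$, define
\begin{align}
(W(g)Z)[A]=\int_{X/\Xi}DB\int_\Xi D\xi\;Z[A'+\xi]\,e^{i\pair\xi{B'}+iq_{K_g}(A,B)},\qquad
\begin{pmatrix}A'\\B'\end{pmatrix}=g\begin{pmatrix}A\\B\end{pmatrix}. \label{W}
\end{align}
For every $\Omega$ and $\Sigma$, the operator $W(g)$ is unitary on $L^2(X)$ and extends to tempered distributions. It satisfies
\begin{align}
W(h)W(g)=W(gh),\qquad W(s)=S,\qquad W(t_K)=T_K .
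\end{align}
\end{theorem}

The operation \eqref{W} is local. Its integration variables are connections and compact scalars on $\Sigma$ attached to the sites, and they interact over a range fixed by $f$ and $g$. The two integrals are understood as successive Fourier transformations. The order of $g$ and $h$ in the group law is that of a right action.

\subsection{Proof of the group law}

First, we integrate over $\chi$ only:
\begin{align}
\Phi(A,B):=\int_\Xi D\xi\,Z[A+\xi]\,e^{i\pair\xi B},\qquad Z[A]=\int_{X/\Xi}DB\,\Phi(A,B). \label{Zak}
\end{align}
The second equation is the Fourier inversion formula on $\Xi$. By \eqref{iso}, $\Phi$ is quasi-periodic in $v=(A,B)$:
\begin{align}
\Phi(v+\eta)=e^{-i\pair\eta{Ev}}\Phi(v),\qquad\eta\in\Xi^2. \label{quasi}
\end{align}
For fixed $A$, the map $Z\mapsto\Phi$ is the Fourier transformation on the coset $A+\Xi$. By the Plancherel theorem, it is a unitary map from $L^2(X)$ onto the space of functions that obey \eqref{quasi} and have $|\Phi|\in L^2((X/\Xi)^2)$.

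Second, we let $g$ act on $\Phi$ by a change of variables and a counterterm:
\begin{align}
(W(g)\Phi)(v):=e^{iq_{K_g}(v)}\,\Phi(gv). \label{WPhi}
\end{align}
We must check that this preserves \eqref{quasi}. Since $g\eta\in\Xi^2$, Eqs.~\eqref{P1}, \eqref{P2} and \eqref{iso} show that the shift $v\to v+\eta$ multiplies \eqref{WPhi} by
\begin{align}
\exp i\bigl(\pair\eta{K_gv}-\pair\eta{g^\dagger Egv}\bigr)=\exp\bigl(-i\pair\eta{Ev}\bigr),
\end{align}
as required. The matrix $g$ and its inverse act on $V^2$ by integer matrices, so $g$ preserves the Haar measure on $(X/\Xi)^2$ (Appendix~\ref{app}). Hence \eqref{WPhi} is unitary. Transforming it back with \eqref{Zak} gives \eqref{W}.

Third, we compose two operations. The definition of $K_g$ implies $K_h+h^\dagger K_gh=K_{gh}$. Thus \eqref{P3} gives
\begin{align}
(W(h)W(g)\Phi)(v)=e^{iq_{K_h}(v)+iq_{K_g}(hv)}\Phi(ghv)=(W(gh)\Phi)(v).
\end{align}
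No phase appears.

Fourth, we identify the two basic operations. For $t_K$,
\begin{align}
(W(t_K)Z)[A]=e^{iq_K(A)}\int_{X/\Xi}DB\,\Phi(A,B+KA)=e^{iq_K(A)}Z[A].
\end{align}
For $s$, we substitute $A=-\bar uC$ and use $-\pair BC=\pair AB$, which follows from \eqref{P1}:
\begin{align}
(W(s)Z)[B]&=\int_{X/\Xi}DC\,e^{-i\pair BC}\Phi(-\bar uC,B)\nonumber\\
&=\int_{X/\Xi}DA\int_\Xi D\xi\,Z[A+\xi]\,e^{i\pair{A+\xi}B}=(SZ)[B].
\end{align}

Finally, for $w=(C,D)\in X^2$ let $(U_wZ)[A]=e^{i\pair AD}Z[A+C]$. On $\Phi$ this acts as $(U_w\Phi)(v)=e^{i\pair v{Ew}}\Phi(v+w)$. Eq.~\eqref{P2} then gives
\begin{align}
U_wW(g)=e^{iq_{K_g}(w)}\,W(g)\,U_{gw}.
\end{align}
Thus $W(g)$ normalizes the Heisenberg group of $X$. A unitary operator with this property restricts to an automorphism of the Schwartz-Bruhat space \cite{Weil}, and so it extends to tempered distributions. This completes the proof. \hfill$\square$

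\medskip
Since $s^2=-\bar u$, we have $(S^2Z)[A]=Z[-\bar uA]$. This is charge conjugation combined with a lattice translation.

If $u=1$, then $K=1$ is a level and we may put $T=T_1$. The relations $s^4=(t_1s)^3=1$ give
\begin{align}
S^4=1,\qquad S^2T=TS^2,\qquad (ST)^3=1. \label{SL2}
\end{align}
The possible phase in $(ST)^3$ discussed in \cite{W,Y} is the partition function of the level one Chern-Simons theory. We can also evaluate it directly. For any level $K$ that is invertible over $R$,
\begin{align}
\int_XDC\,e^{iq_K(C)}=\int_{X/\Xi}DC\,e^{iq_K(C)}\int_\Xi D\xi\,e^{i\pair\xi{KC}}=1,
\end{align}
because the integral over $\xi$ sets $C=0$ in $X/\Xi$. The derivation of \eqref{SL2} uses only that $f$ is an antisymmetric integer matrix. It therefore applies to irregular lattices as well.

\subsection{Continuum limit}

On fields that are constant along the lattice, $g$ acts as the integer matrix $g(1)$ obtained by setting all $z_i=1$. We call $g(1)$ the continuum limit of $g$. If $u=-z^m$, it lies in O$(n,n;\Zb)$. From now on we take $u=z^m$, so that $g(1)\in\spz$.

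For $v=(\nu,e)\in\Zb^n\oplus\Zb^n$, put $\sigma(v)=\nu\cdot e$. The theta subgroup is
\begin{align}
\Gamma_\theta=\{\gamma\in\spz\mid\sigma(\gamma v)\equiv\sigma(v)\bmod2\ \text{ for all }v\}.
\end{align}
For $n=1$ it is the index three subgroup $\langle S,T^2\rangle$ of $\slz$.

\begin{theorem}\label{thm:limit}
Let $f=-z^m\bar f$.
\begin{enumerate}
\item[(a)] If $m\in2\Zb^r$, then $G$ has a subgroup that $g\mapsto g(1)$ maps isomorphically onto $\spz$.
\item[(b)] If $m\notin2\Zb^r$, the image of $G$ under $g\mapsto g(1)$ is exactly $\Gamma_\theta$.
\item[(c)] If $m\notin2\Zb^r$ and the first derivatives of $f$ vanish at $z=1$, then $g(1)\in\Gamma_\theta$ for every matrix $g$ over $R$ that satisfies $g^\dagger Jg=J$ modulo $f$.
\end{enumerate}
\end{theorem}

Fluxes and charges lie in $\ker f$, so they see $g$ only modulo $f$. Part (c) says that the missing operations cannot be recovered by imposing the defining relation of $G$ only at this level. Its hypothesis fails for the ordinary symmetry $f=z-1$. There $t_1$ does satisfy the relation modulo $f$, in agreement with the existence of the T operation of \cite{W}.

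\begin{proof}
(a) We relabel $\chi$ so that $f$ is replaced by $z^{-m/2}f$. Then $u=1$, and the constant matrices in $G$ form $\spz$.

(b), (c) Choose $j$ such that $m_j$ is odd. Let a dot denote $z_j\del/\del z_j$ evaluated at $z=1$. This derivative changes sign under the bar. Put $\gamma=g(1)$ and $J_0=J(1)$, and note that $\dot J=-m_jE^{\mathsf T}$. Evaluating $g^\dagger Jg=J$ and its derivative at $z=1$, we obtain
\begin{align}
\gamma^{\mathsf T}J_0\gamma=J_0,\qquad
\gamma^{\mathsf T}J_0\dot g-\dot g^{\mathsf T}J_0\gamma=m_j\bigl(\gamma^{\mathsf T}E^{\mathsf T}\gamma-E^{\mathsf T}\bigr).
\end{align}
In case (c) the same equations hold, because $f(1)=0$ and $\dot f=0$. We contract the second equation with $v$ on both sides. Since $J_0$ is antisymmetric,
\begin{align}
2\,(\gamma v)^{\mathsf T}J_0\,\dot gv=m_j\bigl(\sigma(\gamma v)-\sigma(v)\bigr).
\end{align}
The left-hand side is even and $m_j$ is odd, so $\gamma\in\Gamma_\theta$.

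Conversely, $\Gamma_\theta$ is generated by $s(1)$, by $\mathrm{diag}(M,(M^{\mathsf T})^{-1})$ with $M\in\mathrm{GL}(n,\Zb)$, and by the matrices $t_\kappa$ with $\kappa$ symmetric, integral and even on the diagonal \cite[Chap.~II, appendix to \S5]{Mumford}. The generators of the first two types lift to $s$ and to themselves. For the third type, write $\kappa=M+M^{\mathsf T}$ with an integer matrix $M$. Then $K=M+uM^{\mathsf T}$ is a level with $K(1)=\kappa$.
\end{proof}

Let us look at some examples with $n=1$.

For $\fs$ we have $m=(1,1,1)$, so the continuum limit is $\langle S,T^2\rangle$. The level $K=1+z_1z_2z_3$ realizes $T^2$. The group $G$ itself is much larger. The levels $K_j=z_3^j+uz_3^{-j}$, $j\ge1$, act on fluxes that depend only on $y_3$ as the linearly independent operators $z_3^j+z_3^{1-j}$. Hence the $T_{K_j}$ generate a free abelian group of infinite rank, which acts faithfully on fluxes and charges as $\Omega$ varies.

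More generally, take $f=\prod_{j=1}^p(z^{v_j}-1)$ with $p\ge3$ odd and non-zero $v_j\in\Zb^r$. Then $m=\sum_jv_j$, and the full $\slz$ is realized if and only if this sum lies in $2\Zb^r$. The three directions $(1,0)$, $(0,1)$, $(-1,-1)$ of the triangular lattice give a four-dimensional example. The seven non-zero vectors in $\{0,1\}^3$ give a five-dimensional one.

Finally, $\prod_{i=1}^3(z_i^{1/2}-z_i^{-1/2})$ is a polynomial in the translations of the body-centered cubic lattice, and it has $u=1$. So \eqref{SL2} holds for this discretization of $\del_1\del_2\del_3$. However, the two cubic sublattices carry independent copies of the symmetry, and T is the BF coupling between them. The next section shows that a single copy is never enough.

\section{Level of the exotic Chern-Simons theory}\label{sec:level}

Theorem~\ref{thm:limit} assumes translation invariance and integer coefficients. In this section we take $f=\fs$ and drop both assumptions.

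\subsection{Quantization of the level}

We regard $\chi(c)$ as living on the cube whose lowest corner is $c$. Up to total derivatives, the most general bilinear action that needs no metric on $\Sigma$ is
\begin{align}
I=\frac1{2\pi}\int_\Sigma\chi\,P\,da-\frac1{4\pi}\int_\Sigma a\wedge Fa,\qquad F^\dagger=-F, \label{general}
\end{align}
with real matrices $P$ and $F$. We call it \emph{local} if there is a range $\ell$ such that the $n\times n$ blocks $P(c,y)$ vanish whenever $\max_i|c_i-y_i|>\ell$. The matrix
\begin{align}
\kappa(c):=\sum_yP(c,y)
\end{align}
is the coefficient of $\frac1{4\pi}\epsilon^{abc}A_a\del_bA_c$ for smooth fields. It is the level in the sense of \cite{Y,Y2,BDGLS}.

There are two necessary conditions on $P$. An infinitesimal gauge transformation changes $I$ by $\frac1{2\pi}\int\lambda\,(f^\dagger P+F)\,da$. Hence
\begin{align}
f^\dagger P\ \text{ is antisymmetric}. \label{C1}
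\end{align}
A continuous shift of a single $\chi(c)$ by $2\pi$, constant on $\Sigma$, changes $I$ by $2\pi(P\nu)(c)$. Hence
\begin{align}
P\nu\ \text{ is integer valued for every integer valued $\nu$ with }f\nu=0. \label{C2}
\end{align}
These conditions are unchanged if we add functions of the field strengths, such as Maxwell terms. They are also unchanged if we multiply $e^{iI}$ by signs that depend on the topological sector and on a spin structure.

\begin{theorem}\label{thm:even}
Let $P$ be local and satisfy \eqref{C1} and \eqref{C2}, either on $\Zb^3$ or on a rectangular torus whose sides are at least $20(\ell+1)$. Then for every cube $c$ there is an integer matrix $M$ such that $\kappa(c)=M+M^{\mathsf T}$. In particular, the level is an even integer when $n=1$.
\end{theorem}

\begin{proof}
We choose the origin so that $c_2=c_3=-1$, and put $b=\ell+2$. For signs $\epsilon=(\epsilon_2,\epsilon_3)$, let $\nu_\epsilon$ be the characteristic function of the column
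\begin{align}
0<\epsilon_2\,(y_2+\tfrac12)<b,\qquad0<\epsilon_3\,(y_3+\tfrac12)<b .
\end{align}
It is independent of $y_1$, so $f\nu_\epsilon=0$. By \eqref{C2},
\begin{align}
p_\epsilon(j):=\sum_yP\bigl((j,-1,-1),y\bigr)\,\nu_\epsilon(y)
\end{align}
is an integer matrix. The four columns contain every site within the range of the cube $(j,-1,-1)$. Thus
\begin{align}
\kappa(j,-1,-1)=\sum_\epsilon p_\epsilon(j). \label{sum}
\end{align}

Take integers $j,j'$ with $j'-j\in\{b,b+1\}$, and vectors $e,e'\in\Rb^n$. Define two fields supported on boxes in opposite columns:
\begin{align}
\varphi=e\,\nu_\epsilon\,\mathbf 1(j-b<y_1\le j'),\qquad
\varphi'=e'\,\nu_{-\epsilon}\,\mathbf 1(j<y_1\le j'+b).
\end{align}
Condition \eqref{C1} says that
\begin{align}
(f\varphi)\cdot P\varphi'+(f\varphi')\cdot P\varphi=0. \label{anti}
\end{align}

The function $f\varphi$ is supported on the eight corner cubes of its box. Only the corner $(j',-1,-1)$ lies within distance $\ell$ of the support of $\varphi'$. At this corner $f\varphi=-\epsilon_2\epsilon_3\,e$, and within distance $\ell$ of it $\varphi'=e'\nu_{-\epsilon}$. The first term of \eqref{anti} is therefore $-\epsilon_2\epsilon_3\,e\cdot p_{-\epsilon}(j')e'$.

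In the same way, only the corner $(j,-1,-1)$ of the second box contributes to the second term. There $f\varphi'=\epsilon_2\epsilon_3\,e'$, so this term is $\epsilon_2\epsilon_3\,e'\cdot p_\epsilon(j)e$. On the torus, the bound on the sides excludes contributions that wrap around. We conclude that
\begin{align}
p_{-\epsilon}(j')=p_\epsilon(j)^{\mathsf T}\qquad(j'-j=b,\ b+1).
\end{align}
Taking $j'=j+b+1$ and comparing $j$ with $j+1$, we see that $p_\epsilon$ is independent of $j$. Hence $p_{-\epsilon}=p_\epsilon^{\mathsf T}$, and \eqref{sum} gives the claim with $M=p_{++}+p_{+-}$.
\end{proof}

The value two is attained by $K=1+z_1z_2z_3$, so the theorem is sharp.

It may help to describe the same obstruction informally in the continuum. The gauge fields of \cite{Y} include Wilson loops proportional to $\delta(x_2)\delta(x_3)$, and fluxes supported on a quadrant of the $23$-plane. To evaluate the Chern-Simons term when the delta function sits at the corner of the quadrant, we must divide the delta function among the four quadrants. Integration by parts requires opposite quadrants to receive equal weights. Large gauge invariance requires each weight times the level to be an integer. The level must then be even. The argument for integrality in \cite{Y2} does not test configurations in which two discontinuities meet.

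\subsection{Consequences}

\paragraph{No invertible theory with one component.}
Take $n=1$ and a torus as in Theorem~\ref{thm:even}. Make $A$ dynamical with the action \eqref{general}, and couple it to a background $B$ by \eqref{BF}. The integral over the constant mode of $\chi$ imposes $P\nu_A+\nu_B=0$.

By \eqref{C1} and \eqref{C2}, $P$ maps the lattice of allowed fluxes to itself. By Theorem~\ref{thm:even}, it maps the constant flux $\nu=1$ to twice an allowed flux. Its determinant on this lattice is therefore even, and it is not surjective. So the partition function vanishes for some background $B$. This is impossible for an invertible theory. The argument does not require $\kappa(c)$ to be uniform.

\paragraph{Auxiliary gauge fields do not restore T.}
Consider a general operation in which we multiply $Z[A]$ by a local term \eqref{general} for $(A,B,C)$ and integrate over $A$ and $C$. The auxiliary field $C$ may have any number of components. We assume that $\kappa(c)=\kappa$ is uniform, so that the operation has a continuum limit.

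Uniform integer fluxes $\nu=(\nu_A,\nu_B,\nu_C)$ induce the charge densities $(e_A,e_B,e_C)=\kappa\nu$. The Gauss laws set $e_C=0$ and give the original theory the charge density $-e_A$. We say that the operation realizes $\gamma\in\spz$ if every integer vector $(\nu_A,-e_A)$ occurs in such a solution with $(\nu_B,e_B)=\gamma(\nu_A,-e_A)$. In that case
\begin{align}
\sigma(\nu_B,e_B)-\sigma(\nu_A,-e_A)=\nu\cdot\kappa\nu\in2\Zb ,
\end{align}
so $\gamma\in\Gamma_\theta$. By Theorem~\ref{thm:limit}, every element of $\Gamma_\theta$ is the continuum limit of a local operation. For $n=1$, both T and the order three element $ST$ are excluded.

\paragraph{No chiral invertible theory.}
Let $n$ be arbitrary, and let $P$ be translation invariant. Then \eqref{C1} is equivalent to $P=uP^\dagger$. Hence
\begin{align}
H(k_3):=e^{-ik_3/2}P(1,1,e^{ik_3})
\end{align}
is Hermitian, with $H(0)=\kappa$ and $H(2\pi)=-\kappa$. If $\det H$ has no zero, the signature of $H$ is constant, and so the signature of $\kappa$ vanishes.

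In particular, suppose that $P$ has entries in $R$ and is invertible modulo $f$. Then $\det P(1,1,z_3)$ is plus or minus a monomial, and $\kappa$ is even, unimodular and of signature zero. Such a form is a direct sum of copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ \cite[Chap.~V]{Serre}. The continuum limit of any such invertible Chern-Simons theory is thus a sum of level one BF theories. This class contains no exotic analog of the $E_8$ state.

\section{$\phi$ theory}\label{sec:phi}

As an example we take the $\phi$ theory \cite{SS,GLSS} with $n=1$ and $u=z^m$. Let $\tilde A=(\alpha,\chi)$ denote a field with $\nu=0$ and real valued $\chi$, and let $\|\cdot\|$ be the $L^2$ norm on $\Omega\times\Sigma$. In the Villain form \cite{Villain}, the integral over $\phi$ with all its winding sectors is an integral over those $\tilde A$ that are gauge equivalent to the background:
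\begin{align}
Z_\phi[A]=\int D\tilde A\;\delta[A-\tilde A]\,\exp\Bigl(-\frac{\mu_0}2\|\tilde A\|^2\Bigr).
\end{align}

First, we apply S. Eqs.~\eqref{beta} and \eqref{BF} give
\begin{align}
\pair{\tilde A}B=\frac1{2\pi}\int_\Sigma\bigl[\chi\,da_B+\alpha\wedge\bar u\,(d\chi_B-f\alpha_B)\bigr].
\end{align}
The Gaussian integral then yields
\begin{align}
(SZ_\phi)[B]\propto\exp\Bigl[-\frac{\|da_B\|^2+\|d\chi_B-f\alpha_B\|^2}{2(2\pi)^2\mu_0}\Bigr].
\end{align}
This is the Maxwell action obtained perturbatively in \cite{Y}. Here it holds in every topological sector.

Second, we consider $ST_KS\,Z_\phi$. It is the partition function of the Maxwell-Chern-Simons theory of level $K$. On a mode with $z_i=e^{ik_i}$, we put $u^{1/2}=e^{im\cdot k/2}$ and write
\begin{align}
f=iu^{1/2}\hat f(k),\qquad K=u^{1/2}\hat K(k),\qquad \chi=u^{1/2}A_{\#}.
\end{align}
The functions $\hat f$ and $\hat K$ are real by \eqref{selfconj} and $K^*=K$. On flat $\Sigma$, the quadratic action for this mode is that of the ordinary Maxwell-Chern-Simons theory with level $\hat K$, coupling $2\pi\sqrt{\mu_0}$ and momentum $(\hat f,p_4,p_5)$. The standard mass formula \cite{DJT} gives the dispersion relation
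\begin{align}
\omega^2=p_4^2+\hat f(k)^2+\bigl(2\pi\mu_0\hat K(k)\bigr)^2 .
\end{align}

If $u=1$, we may take $K=1$, and the theory has a gap at every lattice momentum. For $\fs$, on the other hand, $K=u\bar K$ forces $K$ to vanish at $z=(1,1,-1)$, where $\fs$ also vanishes. With this cutoff, the topologically massive tensor gauge theory of \cite{Y2} therefore has a gapless mode at $k=(0,0,\pi)$ for every level $K$. This mode is the doubler, and it is not visible in an expansion around $k=0$.

\appendix
\section{Mode expansion}\label{app}

Let $\mathsf g$ be the genus of $\Sigma$, and let $\omega_1,\dots,\omega_{2\mathsf g}$ be harmonic one-forms that form a basis of $H^1(\Sigma,\Zb)$. Choose angles $\vartheta_j$ with $d\vartheta_j=2\pi\omega_j$, and fix their additive constants by $\beta(\vartheta_j,a_*)=0$. Let $\psi_1,\dots,\psi_N$ be the orthonormal non-constant eigenfunctions of the Laplacian below the cutoff, with eigenvalues $\varepsilon_l>0$. A single angle and a single connection are expanded as
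\begin{align}
\chi&=\chi_0+\sum_jw_j\vartheta_j+\sum_l\chi_l\psi_l,&
a&=\nu a_*+\sum_j\theta_j\omega_j+\sum_la_l*d\psi_l+d\lambda .
\end{align}
Here $w_j,\nu\in\Zb$, while $\chi_0$ and $\theta_j$ have period $2\pi$. The parameter $\lambda$ is expanded in the same way as $\chi$. The angles and the gauge classes of connections form the groups
\begin{align}
\mathcal M\cong \mathrm U(1)\times\Zb^{2\mathsf g}\times\Rb^N,\qquad
\mathcal C\cong\Zb\times \mathrm U(1)^{2\mathsf g}\times\Rb^N .
\end{align}
In these coordinates,
\begin{align}
\beta(\chi,a)=\nu\chi_0-\sum_{j,j'}w_j\theta_{j'}\int\omega_j\wedge\omega_{j'}-\frac1{2\pi}\sum_l\varepsilon_l\chi_la_l . \label{betamodes}
\end{align}
The intersection form is unimodular, so $\beta$ identifies $\mathcal C$ with the Pontryagin dual of $\mathcal M$.

Now we restore the sites and components. The group $X$ is the quotient of the Lie group of triples $(\nu,\alpha,\chi)$ with $f\nu=0$ by the subgroup of elements $(0,d\lambda,f\lambda)$. This subgroup is closed, because the constant $\lambda$ form a compact group and the other modes of $\lambda$ are properly embedded by $d$. The gauge transformations that preserve $a=0$ are the constant ones. Therefore
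\begin{align}
\Xi=(\mathcal M\otimes V)/f(\mathrm U(1)\otimes V),\qquad
X/\Xi=\{a\in\mathcal C\otimes V\mid f\nu=0\}.
\end{align}

The dual of $\Xi$ is the annihilator of $f(\mathrm U(1)\otimes V)$ in $\mathcal C\otimes V$. For constant $\lambda$ we have $\beta(f\lambda,a)=\lambda\cdot f^\dagger\nu$, so this annihilator is defined by $f^\dagger\nu=0$. Since $\ker f^\dagger=\ker f$, it equals $X/\Xi$. This is the duality used in Sec.~\ref{sec:BF}.

Finally, $X/\Xi$ is the product of the discrete group $\ker(f|_V)$, a torus and the vector space $\Rb^N\otimes V$. An invertible matrix over $R$ acts on each factor separately, and it has determinant $\pm1$ on the last one. It therefore preserves the Haar measure.

\begin{thebibliography}{99}
\bibitem{Y} S.~Yamaguchi, ``SL$(2,\Zb)$ action on quantum field theories with U(1) subsystem symmetry,'' arXiv:2208.13193.
\bibitem{NH} R.~M.~Nandkishore and M.~Hermele, ``Fractons,'' arXiv:1803.11196.
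\bibitem{PCY} M.~Pretko, X.~Chen and Y.~You, ``Fracton phases of matter,'' arXiv:2001.01722.
\bibitem{SS} N.~Seiberg and S.-H.~Shao, ``Exotic symmetries, duality, and fractons in 2+1-dimensional quantum field theory,'' arXiv:2003.10466.
\bibitem{GLSS} P.~Gorantla, H.~T.~Lam, N.~Seiberg and S.-H.~Shao, ``More exotic field theories in 3+1 dimensions,'' arXiv:2007.04904.
\bibitem{Villain} P.~Gorantla, H.~T.~Lam, N.~Seiberg and S.-H.~Shao, ``A modified Villain formulation of fractons and other exotic theories,'' arXiv:2103.01257.
\bibitem{BD} C.~P.~Burgess and B.~P.~Dolan, ``Particle-vortex duality and the modular group: Applications to the quantum Hall effect and other 2-D systems,'' hep-th/0010246.
\bibitem{W} E.~Witten, ``SL$(2,\Zb)$ action on three-dimensional conformal field theories with Abelian symmetry,'' hep-th/0307041.
\bibitem{AKLS} Y.~F.~Alam, A.~Karch, D.-C.~Lu and R.~C.~Spieler, ``Sp$(4,\Zb)$ actions on 3d U(1)$^2$ symmetric theories: Order-five duality and bilayer quantum Hall hierarchies,'' arXiv:2607.20622.
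\bibitem{Y2} S.~Yamaguchi, ``Gapless edge modes in (4+1)-dimensional topologically massive tensor gauge theory and anomaly inflow for subsystem symmetry,'' arXiv:2110.12861.
\bibitem{BDGLS} F.~J.~Burnell, T.~Devakul, P.~Gorantla, H.~T.~Lam and S.-H.~Shao, ``Anomaly inflow for subsystem symmetries,'' arXiv:2110.09529.
\bibitem{CJ} W.~Cao and Q.~Jia, ``Symmetry TFT for subsystem symmetry,'' arXiv:2310.01474.
\bibitem{BM} F.~Bedogna and S.~Mancani, ``The line, the strip and the duality defect,'' arXiv:2602.03926.
\bibitem{FO} Y.~Furukawa and T.~Okuda, ``Lattice response theory for subsystem symmetry-protected topological phases,'' arXiv:2611.17182.
\bibitem{Haah} J.~Haah, ``Commuting Pauli Hamiltonians as maps between free modules,'' arXiv:1204.1063.
\bibitem{Ma} X.~Ma, W.~Shirley, M.~Cheng, M.~Levin, J.~McGreevy and X.~Chen, ``Fractonic order in infinite-component Chern-Simons gauge theories,'' arXiv:2010.08917.
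\bibitem{CLM} X.~Chen, H.~T.~Lam and X.~Ma, ``Gapless infinite-component Chern-Simons-Maxwell theories,'' arXiv:2211.10458.
\bibitem{FMS} D.~S.~Freed, G.~W.~Moore and G.~Segal, ``Heisenberg groups and noncommutative fluxes,'' hep-th/0605200.
\bibitem{Weil} A.~Weil, ``Sur certains groupes d'op\'erateurs unitaires,'' Acta Math.\ \textbf{111} (1964) 143, Chap.~I.
\bibitem{Zak} J.~Zak, ``Finite translations in solid-state physics,'' Phys.\ Rev.\ Lett.\ \textbf{19} (1967) 1385.
\bibitem{JS} T.~Jacobson and T.~Sulejmanpasic, ``Modified Villain formulation of abelian Chern-Simons theory,'' arXiv:2303.06160; ``Canonical quantization of lattice Chern-Simons theory,'' arXiv:2401.09597.
\bibitem{AKT} S.~Aoki, Y.~Kikukawa and T.~Takemoto, ``SL$(2,\Zb)$ theta subgroup structure of Maxwell theory in the lattice Villain Hamiltonian formulation,'' arXiv:2607.25332.
\bibitem{NN} H.~B.~Nielsen and M.~Ninomiya, ``Absence of neutrinos on a lattice I,'' Nucl.\ Phys.\ B \textbf{185} (1981) 20.
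\bibitem{BDS} F.~Berruto, M.~C.~Diamantini and P.~Sodano, ``On pure lattice Chern-Simons gauge theories,'' Phys.\ Lett.\ B \textbf{487} (2000) 366.
\bibitem{DSW} T.~Devakul, W.~Shirley and J.~Wang, ``Strong planar subsystem symmetry-protected topological phases and their dual fracton orders,'' arXiv:1910.01630.
\bibitem{Mumford} D.~Mumford, \emph{Tata Lectures on Theta I}, Birkh\"auser (1983).
\bibitem{Serre} J.-P.~Serre, \emph{A Course in Arithmetic}, Springer (1973).
\bibitem{DJT} S.~Deser, R.~Jackiw and S.~Templeton, ``Topologically massive gauge theories,'' Annals Phys.\ \textbf{140} (1982) 372.
\end{thebibliography}
\end{document}
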